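\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{definition*}{Definition}
\newcommand{\currentname}{}
\newtheorem*{innernamed}{\currentname}
\newenvironment{named}[1]{\renewcommand{\currentname}{#1}\begin{innernamed}}{\end{innernamed}}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CO}{\mathcal O}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title{Reduction of sharblies in polynomial time}
\author{Claude}
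\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a polynomial time reduction algorithm for sharblies of any fixed degree, for $\GL_n$ over any number field. It computes Hecke operators in all degrees in time essentially linear in the number of cosets.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a number field with ring of integers $\CO$, let $n\ge2$, and let $\St$ be the Steinberg module of $\GL_n(F)$. The groups $H_k(\Gamma;\St)$, for $\Gamma$ of finite index in $\GL_n(\CO)$, are the usual means of computing the cohomology of $\Gamma$. For instance, if $\Gamma\subset\SL_n(\Z)$ is torsion-free and $\nu=\binom n2$, then Borel--Serre duality \cite{BS} identifies $H_k(\Gamma;\St)$ with $H^{\nu-k}(\Gamma;\Z)$. In general one has to invert the torsion primes of $\Gamma$ and twist by a sign character \cite{PS}.

The module $\St$ has a resolution $C_*$, due to Lee and Szczarba \cite{LS}, in which $C_k$ is generated by the $(n+k)$-tuples of non-zero vectors which span $F^n$. Taken up to order and scaling, these tuples are known as {\em $k$-sharblies}, and for $k=0$ as {\em modular symbols}. Since all of $\GL_n(F)$ acts on $C_*$, a Hecke operator is easily applied to a cycle. But there are infinitely many $\Gamma$-orbits of tuples, and to recognize the resulting homology class one has to bring the new cycle back to a fixed finite list.

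\begin{definition*}
A {\em reduction} is a $\GL_n(\CO)$-equivariant chain map $\rho:C_*\to C_*$ which induces the identity on $\St$ and takes values in a subcomplex spanned, in each degree, by finitely many $\GL_n(\CO)$-orbits of tuples.
\end{definition*}

Reductions exist for abstract reasons. The problem is to find one which can be evaluated efficiently. Our main result is:

\begin{theorem}\label{main}
For every number field $F$ and every $n\ge2$ there is a reduction $\rho$ such that, for each fixed $k$, the image of a tuple $v\in C_k$ can be computed in time polynomial in the bit size of $v$.
\end{theorem}

For $k=0$ and $F=\Q$ the problem is well understood. Manin \cite{Manin} solved it for $n=2$ with continued fractions and Ash and Rudolph \cite{AR} solved it for all $n$. Barvinok's decomposition of cones \cite{Bar} does the same in polynomial time. However, degree $k=0$ misses the cuspidal cohomology of $\SL_n(\Z)$ and its congruence subgroups as soon as $n\ge4$. For $k=1$, Gunnells \cite{Gun} devised a procedure which underlies the computations of Ash, Gunnells and McConnell \cite{AGM1} for $\SL_4$, and which has been adapted to other fields, for example in \cite{GY}. It works in practice, but it is not known to terminate. A reduction algorithm with a proven bound has remained an open problem for $k=1$, and for larger $k$ as well. Theorem \ref{main} provides one. Our algorithm is different from that of Gunnells, and we make no claim about the termination of his.

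Let $\Gamma g\Gamma=\Gamma g_1\sqcup\dots\sqcup\Gamma g_s$ with $g\in\GL_n(F)$. The associated Hecke operator on $H_k(\Gamma;\St)$ is induced by $c\mapsto\sum g_ic$.

\begin{corollary}\label{hecke}
Fix a congruence subgroup $\Gamma\subset\GL_n(\CO)$ and $k\ge0$. Given coset representatives $g_1,\dots,g_s$, each of bit size at most $L$, the Hecke operator on $H_k(\Gamma;\St)$ can be computed with $s\cdot L^{O(1)}$ bit operations.
\end{corollary}

The homology is integral, so torsion classes are included. For $F=\Q$ and $\Gamma=\Gamma_0(N)$, the standard operator $T(p,j)$ costs $p^{j(n-j)}(\log p)^{O(1)}$ operations in every degree. McConnell and MacPherson \cite{MM} have given an algorithm for Hecke operators which is also valid in all degrees. It constructs for each operator a cell complex extending the well-rounded retract of Ash \cite{Ash1}, and we know of no comparable bound for its running time.

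Over $\Q$ we can say how long the output is. The {\em size} of a spanning tuple of vectors in $\Z^n$ is the largest absolute value of its $n\times n$ minors, and tuples of size $1$ are called {\em unimodular}. A tuple with a repeated entry is zero as a sharbly.

\begin{theorem}\label{sharp}
Let $F=\Q$ and let $v\in C_k$ be a tuple of integer vectors of size $D$. Apart from tuples with a repeated entry, $\rho(v)$ is a signed sum of $O((1+\log D)^{n-1})$ tuples of size at most $2^nn!$.

In particular, a modular symbol of size $D$ is equal in $\St$ to a signed sum of $O((1+\log D)^{n-1})$ unimodular ones. There are $c>0$ and modular symbols of arbitrarily large size $D$ for which every such sum has at least $c(\log D)^{n-1}$ terms.
\end{theorem}

For comparison, the recursion in \cite{Bar} gives an exponent of order $n\log n$. In the setting of \cite{Gun} we obtain the following.

\begin{corollary}\label{one}
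Let $\Gamma\subset\GL_n(\Z)$ be a subgroup. Given a $1$-sharbly cycle modulo $\Gamma$ with rational coefficients, one can compute in polynomial time a homologous cycle supported on unimodular sharblies.
\end{corollary}

The earlier reduction algorithms decrease determinants step by step, whereas $\rho$ is given by a closed formula. We think of $(v_1,\dots,v_m)$ as a simplex whose point $(t_1,\dots,t_m)$ carries a norm; for $F=\Q$ its unit ball is the convex hull of the vectors $\pm t_iv_i$. We triangulate the simplex along the grid where the $t_i$ are powers of $2$, and label each vertex by a shortest lattice vector for its norm. The sum of the labelled simplices is $\rho(v)$. A simplex contributes only if its labels span, and this happens only where the lattice is nearly well-rounded. There Minkowski's theorem bounds the size of the labels.

Following shortest vectors along a family of norms is an idea of Hermite; see \cite{Lag}. Logarithmic grids of polytopes appear in the work of Kannan, Lov\'asz and Scarf \cite{KLS}, and the labelling argument is that of Sperner's lemma. Our constants grow quickly with $n$, $k$ and $F$, and we have not implemented the algorithm.
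\medskip

Section \ref{sec:st} recalls the complex $C_*$ and introduces the subcomplex in which $\rho$ takes its values. The labels are defined in Section \ref{sec:short} and the triangulation in Section \ref{sec:sub}. In Section \ref{sec:proof} we deduce Theorem \ref{main} and the two corollaries from Proposition \ref{key}, which locates the simplices that contribute. That proposition and the upper bound of Theorem \ref{sharp} are proved in Section \ref{sec:terms}, and the lower bound in Section \ref{sec:lower}.
\medskip

\noindent{\bf Notation.}
We fix a $\Z$-basis $\omega_1=1,\omega_2,\dots,\omega_d$ of $\CO$, and $\kappa\ge1$ such that the coordinates of each product $\omega_l\omega_{l'}$ have $\ell^1$-norm at most $\kappa$. For $F=\Q$ we take $\kappa=1$. We set $V=F^n$, $\Lambda=\CO^n$ and $e=dn$, and use the $\omega_l$ to identify $\Lambda\subset V$ with $\Z^e\subset\Q^e$. Bit sizes refer to these coordinates. Unless we say otherwise, subspaces and spans are taken over $F$. Implied constants may depend on $F$, $n$, $k$ and, where it appears, $\Gamma$.

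\section{The Steinberg module}\label{sec:st}

For a subspace $U\subset V$, let $E_{m-1}(U)$ be the free abelian group on the $m$-tuples of non-zero vectors of $U$, modulo the {\em degenerate} tuples, those with two equal consecutive entries. With the boundary map
$$\partial(v_1,\dots,v_m)=\sum_{i=1}^m(-1)^{i-1}(v_1,\dots,\widehat{v_i},\dots,v_m),$$
this is the normalized chain complex of a simplicial set, which is contractible if $U\ne0$. We set
$$C_k=E_{n+k-1}(V)\Big/\sum_{U\ne V}E_{n+k-1}(U).$$
So $C_k$ has as a basis the non-degenerate $(n+k)$-tuples which span $V$, and $\GL_n(F)$ permutes this basis freely.

\begin{theorem}[Lee--Szczarba \cite{LS}]\label{resolution}
The complex $C_*$ is a resolution of $\St$.
\end{theorem}

Indeed, since $E(U)\cap E(U')=E(U\cap U')$, the union of the simplicial sets attached to the proper non-zero subspaces is homotopy equivalent to the Tits building. By the Solomon--Tits theorem, the reduced homology of the building is concentrated in degree $n-2$, where it is $\St$ by definition.

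Because the resolution is free, every reduction is equivariantly chain homotopic to the identity.

The {\em size} of a tuple $(v_1,\dots,v_m)$ of vectors in $\Lambda$ is the largest absolute value of an $e\times e$ minor of the integer matrix with columns $\omega_lv_i$. It is invariant under $\GL_n(\CO)$. We say that a tuple in $\Lambda$ is {\em small} if its size is at most
$$\Delta=e!\,(2\kappa)^e.$$
Deleting an entry does not increase the size, so the small tuples span a subcomplex $R_*\subset C_*$.

\begin{lemma}\label{finite}
For each $m$ there are finitely many $\GL_n(\CO)$-orbits of small spanning $m$-tuples.
\end{lemma}

\begin{proof}
Choose $n$ entries which form a basis of $V$, and let $g\in\GL_n(F)$ take them to the standard basis. Then $g\Lambda$ contains $\Lambda$ with index at most $\Delta$. By Cramer's rule, the rational coordinates of each $gv_i$ have numerator and denominator at most $\Delta$ in absolute value. This leaves finitely many possibilities for $(g\Lambda,gv_1,\dots,gv_m)$. If two tuples give the same data, with matrices $g$ and $g'$, then $g^{-1}g'$ lies in $\GL_n(\CO)$ and takes one to the other.
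\end{proof}

Assume for the rest of this section that $F=\Q$. The rational {\em sharbly complex} $\Sh_*$ is the quotient of $C_*\otimes\Q$ in which tuples are alternating and are unchanged by rescaling an entry. It is a resolution of $\St\otimes\Q$; see \cite{Ash2,AGM2}. The projection $p:C_*\otimes\Q\to\Sh_*$ has a section $\sigma$ which is a $\GL_n(\Z)$-equivariant chain map: make the entries primitive, average over their signs, and antisymmetrize. We will also use:

\begin{theorem}[Ash--Rudolph \cite{AR}, Bykovski\u\i\ \cite{Byk}]\label{presentation}
The unimodular symbols generate $\St$. All relations among them follow from antisymmetry, invariance under changing the sign of an entry, and the vanishing of $\partial(v_1+v_2,v_1,v_2,\dots,v_n)$ for every basis $v_1,\dots,v_n$ of $\Z^n$.
\end{theorem}

Note that the tuple $(v_1+v_2,v_1,\dots,v_n)$ is itself unimodular.

\section{Shortest vectors}\label{sec:short}

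Let $u=(u_1,\dots,u_m)$ be a tuple in $V$ whose entries are not all zero, and let $U$ be its span. The symmetric polytope
$$K(u)=\conv\{\pm\omega_lu_i\mid 1\le l\le d,\ 1\le i\le m\}$$
is the unit ball of a norm $\|\cdot\|_u$ on $U\otimes_\Q\R$. By the choice of $\kappa$ we have
\begin{equation}\label{eq:kappa}
\|\omega_lx\|_u\le\kappa\|x\|_u.
\end{equation}
The entry $u_i$ is {\em active} if $\|\omega_lu_i\|_u=1$ for some $l$. Every vertex of $K(u)$ comes from an active entry, so the active entries determine $K(u)$ and span $U$.

We need a consistent way to choose among the shortest vectors. Go through the active entries from left to right, keeping each one which is not in the span of those already kept. The result is a basis $b_1,\dots,b_f$ of $U$, and hence an ordered $\Q$-basis $\omega_1b_1,\dots,\omega_db_1,\dots,\omega_db_f$.

\begin{definition*}
Among the non-zero vectors of $\Lambda\cap U$ which minimize $\|\cdot\|_u$, the {\em label} $w(u)$ is the one whose coordinates in this $\Q$-basis are lexicographically largest.
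\end{definition*}

The following properties are immediate.

\begin{lemma}\label{label}
The label $w(u)$ lies in the span of $u$ and depends only on the ordered list of active entries. In particular, deleting an inactive entry, such as a zero entry, does not change it. Moreover $w(\gamma u)=\gamma w(u)$ for $\gamma\in\GL_n(\CO)$, and $w(qu)=w(u)$ for positive $q\in\Q$.\qed
\end{lemma}

Labels of comparable norms form a small tuple:

\begin{lemma}\label{minkowski}
Let $u^1,\dots,u^m$ be spanning tuples with $K(u^1)\subset K(u^r)\subset2K(u^1)$ for all $r$, and let $\lambda=\|w(u^1)\|_{u^1}$. Then $w(u^r)\in2\lambda K(u^1)$ for all $r$, and the tuple $(w(u^1),\dots,w(u^m))$ is small.
\end{lemma}

\begin{proof}
Write $K=K(u^1)$. The first claim holds because
$$\|w(u^r)\|_{u^1}\le2\|w(u^r)\|_{u^r}\le2\|w(u^1)\|_{u^r}\le2\lambda.$$
By \eqref{eq:kappa}, all the vectors $\omega_lw(u^r)$ lie in $2\kappa\lambda K$. If $e$ of them have determinant $\delta$, then they and their negatives span a cross-polytope of volume $2^e|\delta|/e!$ in $2\kappa\lambda K$. The interior of $\lambda K$ contains no non-zero lattice point, so $\vol(\lambda K)\le2^e$ by Minkowski's theorem. Hence $|\delta|\le e!\,(2\kappa)^e$.
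\end{proof}

\begin{lemma}\label{lll}
For fixed $m$, the label of a spanning $m$-tuple $u$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
Evaluating $\|\cdot\|_u$ is a linear program of bounded dimensions, so it is enough to list the shortest vectors. Choose $e$ of the vectors $\omega_lu_i$ whose determinant has maximal absolute value. In the coordinates they define, Cramer's rule gives $|x|_\infty\le\|x\|_u\le|x|_1$. Compute an LLL-reduced basis $y_1,\dots,y_e$ of $\Lambda$ for the euclidean norm $|\cdot|$ in these coordinates \cite{LLL}. It satisfies
$$\prod_j|y_j|\le2^{e(e-1)/4}|\det(y_1,\dots,y_e)|,\qquad |y_1|\le2^{(e-1)/2}|y_j|.$$
A shortest vector $x=\sum c_jy_j$ for $\|\cdot\|_u$ has $|x|\le e|y_1|$. By Cramer's rule and Hadamard's inequality, $|c_j|\le2^{e(e-1)/4}|x|/|y_j|$, which is bounded in terms of $e$. There are thus boundedly many candidates to check.
\end{proof}

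\section{Subdividing a simplex}\label{sec:sub}

Fix an integer $N\ge1$. Our model of the simplex with $m$ vertices is the set of $a\in[0,N]^m$ with $\min a_i=0$, its $i$-th facet being given by $a_i=N$. It is a union of unit cubes, each of which we triangulate in the standard way \cite{Fre}.

Explicitly, a {\em cell} is a pair $(\pi,a)$, where $\pi$ is a permutation of $\{1,\dots,m\}$ and $a\in\Z^m$ satisfies $a_{\pi(1)}=0$ and $1\le a_j\le N$ for $j\ne\pi(1)$. Its vertices are $a^1,\dots,a^m$, where $a^1=a$ and, for $r\ge2$, the point $a^r$ is obtained from $a^{r-1}$ by subtracting $1$ from the coordinate $\pi(r)$. Consider the formal sum over all cells
$$S_m=\sum_{(\pi,a)}\sgn(\pi)\,(a^1,\dots,a^m).$$

\begin{lemma}\label{boundary}
For $m\ge2$ we have $\partial S_m=\sum_{i=1}^m(-1)^{i-1}\iota_i(S_{m-1})$, where $\iota_i$ inserts the coordinate $N$ in position $i$.
\end{lemma}

\begin{proof}
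For $1<r<m$, the faces which omit $a^r$ cancel in pairs on exchanging $\pi(r)$ and $\pi(r+1)$.

On the face which omits $a^1$, the coordinate $\pi(2)$ has a constant value $c$ with $0\le c\le N-1$. The faces with $c=0$ cancel in pairs on exchanging the roles of $\pi(1)$ and $\pi(2)$. If $c\ge1$, the face is also obtained by omitting the last vertex of the cell $(\pi',a^2)$, where $\pi'=(\pi(1),\pi(3),\dots,\pi(m),\pi(2))$. These two occurrences have the opposite signs $\sgn(\pi)$ and $(-1)^{m-1}\sgn(\pi')$.

What remains are the faces which omit $a^m$ and on which the coordinate $i=\pi(m)$ equals $N$. Such a face is the image under $\iota_i$ of a unique cell $(\bar\pi,\bar a)$ of $S_{m-1}$. Its sign is $(-1)^{m-1}\sgn(\pi)=(-1)^{i-1}\sgn(\bar\pi)$.
\end{proof}

Set $t(j)=2^{-j}$ for $0\le j<N$ and $t(N)=0$. For a tuple $v=(v_1,\dots,v_m)$ of non-zero vectors we write $v[a]=(t(a_1)v_1,\dots,t(a_m)v_m)$ and define
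\begin{equation}\label{eq:rho}
\rho_N(v)=\sum_{(\pi,a)}\sgn(\pi)\,\bigl(w(v[a^1]),\dots,w(v[a^m])\bigr).
\end{equation}

\begin{proposition}\label{chain}
Formula \eqref{eq:rho} defines a $\GL_n(\CO)$-equivariant chain map $\rho_N:C_*\to C_*$ which induces the identity on $\St$.
\end{proposition}

\begin{proof}
Suppose that $v_i=v_{i+1}$. Exchanging the coordinates $i$ and $i+1$ is a sign-reversing involution on the cells. It does not change the labels, because if $t(a_i)\ne t(a_{i+1})$ then the shorter of the two entries is inactive. Hence $\rho_N(v)=0$, and $\rho_N$ is well defined on $E_*(V)$.

On the facet $a_i=N$ the $i$-th entry of $v[a]$ is zero, and it can be deleted by Lemma \ref{label}. Lemma \ref{boundary} therefore shows that $\rho_N$ is a chain map. Again by Lemma \ref{label}, it is equivariant and maps each $E_*(U)$ to itself, so it descends to $C_*$.

Finally, $\rho_N$ takes $1$-tuples to $1$-tuples, and $E_*(U)$ is acyclic for $U\ne0$. By induction on the degree there is then a chain homotopy from $\rho_N$ to the identity which takes each tuple with span $U$ into $E_*(U)$. This homotopy descends to $C_*$ as well.
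\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

We say that a cell {\em survives} for $v$ if its term in \eqref{eq:rho} is non-zero in $C_*$. This means that its labels span $V$ and that no two consecutive labels are equal. The next result will be proved in Section \ref{sec:terms}.

\begin{proposition}\label{key}
Let $v$ be a spanning $m$-tuple of non-zero vectors in $\Lambda$. Let $H$ bound the absolute values of the minors, of all orders, of the matrix with columns $\omega_lv_i$, and let $G$ be an integer with $2^G>eH$. Then, for every $N$, each surviving cell $(\pi,a)$ satisfies $\max a_i\le(m-1)G$.
\end{proposition}

\begin{named}{Theorem \ref{main}}
For every number field $F$ and every $n\ge2$ there is a reduction $\rho$ such that, for each fixed $k$, the image of a tuple $v\in C_k$ can be computed in time polynomial in the bit size of $v$.
\end{named}

\begin{proof}
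Let $v\in C_k$ be a tuple of bit size $L$ and let $m=n+k$. By Lemma \ref{label}, multiplying $v$ by a common denominator does not change $\rho_N(v)$. We can thus apply Proposition \ref{key} with $G=O(L)$.

If $N>(m-1)G$, then no coordinate of a surviving cell equals $N$. It follows that $\rho_N(v)\in C_k$ is the same for all such $N$, and we define $\rho(v)$ to be this common value. On any finite set of tuples, $\rho$ agrees with $\rho_N$ for large $N$. By Proposition \ref{chain}, $\rho$ is therefore an equivariant chain map inducing the identity on $\St$.

For a surviving cell, $v[a^r]$ is obtained from $v[a^1]$ by doubling some entries, and so
$$K(v[a^1])\subset K(v[a^r])\subset2K(v[a^1]).$$
Lemma \ref{minkowski} shows that $\rho$ takes values in $R_*$, and by Lemma \ref{finite} it is a reduction.

To compute $\rho(v)$, we list the $O(L^{m-1})$ cells with $\max a_i\le(m-1)G$. The tuples $v[a^r]$ have bit size $O(L)$, and their labels are found with Lemma \ref{lll}.
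\end{proof}

\begin{proof}[Proof of Corollary \ref{hecke}]
Denote coinvariants by a subscript $\Gamma$, so that $H_k(\Gamma;\St)=H_k(C_\Gamma)$. Let $i:R_*\to C_*$ be the inclusion and regard $\rho$ as a map $C_*\to R_*$. Since $i_*\rho_*=\Id$, the map $\rho_*$ identifies $H_k(C_\Gamma)$ with the image of the idempotent $\rho_*i_*$ on $H_k(R_\Gamma)$. Under this identification, the Hecke operator takes the class of a chain $z\in R_k$ which is a cycle modulo $\Gamma$ to the class of
\begin{equation}\label{eq:hecke}
\rho(g_1z)+\dots+\rho(g_sz).
\end{equation}

In each degree, $R_\Gamma$ is free abelian on a finite set of $\Gamma$-orbits of small tuples. Once and for all we fix representatives of these orbits, chains $z$ representing generators of the image of $\rho_*i_*$, and the homomorphism from the $k$-cycles of $R_\Gamma$ to $H_k(R_\Gamma)$. None of this depends on the operator.

By Theorem \ref{main}, each summand in \eqref{eq:hecke} is computed in time $L^{O(1)}$. The $\Gamma$-orbit of each tuple which occurs is also found in time $L^{O(1)}$. Indeed, at most one element of $\GL_n(F)$ takes a given representative to this tuple; we find it by linear algebra and test whether it lies in the congruence subgroup $\Gamma$. It remains to add up the coefficients, which have $O(L)$ bits because $s\le2^{O(L)}$, and to apply the fixed homomorphism.
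\end{proof}

\begin{proof}[Proof of Corollary \ref{one}]
Each $R_k$ is a finitely generated free $\Z\GL_n(\Z)$-module. By Theorem \ref{presentation} and the exactness of $\Sh_*$, there is an equivariant chain map $p':R_*\otimes\Q\to\Sh_*$ which commutes with the maps to $\St\otimes\Q$ and whose values in degrees $0$ and $1$ are combinations of unimodular sharblies. In each degree it is given by a finite table, so it can be evaluated in polynomial time as in the last proof. It is equivariantly homotopic to the restriction of $p$. Hence
$$p'\rho\sigma\simeq p\rho\sigma\simeq p\sigma=\Id$$
equivariantly, and $p'\rho\sigma$ takes the given cycle to one with the required properties.
\end{proof}

\section{The surviving cells}\label{sec:terms}

The reason for Proposition \ref{key} is that a large gap between the weights divides the vectors into heavy and light ones. If the heavy vectors span, then the labels do not see the light ones. If they do not, then the labels stay in their span.

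\begin{proof}[Proof of Proposition \ref{key}]
Let $(\pi,a)$ be a cell with $\max a_i>(m-1)G$. As $\min a_i=0$, there are an integer $h\ge0$ and a partition of $\{1,\dots,m\}$ into non-empty sets $I$ and $J$ with $a_i\le h$ for $i\in I$ and $a_j>h+G$ for $j\in J$. Note that $h<N$ and $\pi(1)\in I$. At every vertex $a^r$ of the cell we have
\begin{equation}\label{eq:gap}
t(a_i^r)\ge2^{-h}\quad(i\in I),\qquad t(a_j^r)\le2^{-h-G}\quad(j\in J).
\end{equation}
Let $U$ be the span of the $v_i$ with $i\in I$, and choose a $\Q$-basis $y_1,\dots,y_f$ of $U$ among the vectors $\omega_lv_i$ with $i\in I$.

Suppose first that $U=V$, and let $j\in J$. By Cramer's rule, the coordinates of $\omega_lv_j$ in the basis $y_1,\dots,y_e$ have absolute value at most $H$. From \eqref{eq:gap} we get
$$\|t(a_j^r)\,\omega_lv_j\|_{v[a^r]}\le eH\,2^{-G}<1,$$
so the $j$-th entry is inactive at every vertex. We have $j=\pi(r)$ for some $r\ge2$, and the tuples $v[a^{r-1}]$ and $v[a^r]$ differ only in this entry. By Lemma \ref{label} they have the same label, and the cell does not survive.

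Suppose now that $U\ne V$. The minors of order $f+1$ of the matrix with columns $y_1,\dots,y_f,x$ are linear forms in $x$. They are integral on $\Lambda$, and their common kernel in $V$ is $U$. Each such form $\ell$ vanishes on $\omega_lv_i$ for $i\in I$ and satisfies $|\ell(\omega_lv_j)|\le H$ for $j\in J$. By \eqref{eq:gap} we have $|\ell|\le2^{-G}H<1$ on $K(v[a^r])$. This polytope contains the non-zero lattice vector $v_{\pi(1)}$, and hence it contains the label $w(v[a^r])$. Thus every $\ell$ vanishes on every label. The labels all lie in $U$, and again the cell does not survive.
\end{proof}

Over $\Q$ the cells which matter are confined to a set of dimension $n-1$, whatever the value of $m$.

\begin{proposition}\label{count}
Let $F=\Q$, let $v$ be a spanning $m$-tuple of non-zero integer vectors of size $D$, and let $N$ be large. The number of surviving cells with pairwise distinct labels is $O((1+\log D)^{n-1})$.
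\end{proposition}

\begin{proof}
Let $(\pi,a)$ be such a cell and put $u=v[a]$, so that $u_i=2^{-a_i}v_i$. Choose a set $B$ of $n$ indices for which $|\det(u_i)_{i\in B}|$ is maximal. In the coordinates given by the basis $(u_i)_{i\in B}$ we have
\begin{equation}\label{eq:sandwich}
|x|_\infty\le\|x\|_u\le|x|_1.
\end{equation}
There are boundedly many choices for $\pi$ and $B$. Since $\min a_i=0$, it is enough to count the possibilities for the differences of the coordinates of $a$.

Let $i,j\in B$ and $\lambda=\|w(u)\|_u$. Then $\lambda\le\|v_i\|_u\le2^{a_i}$. Expand the labels in the basis $(v_b)_{b\in B}$. As they span, one of them has a non-zero coefficient at $v_j$, and this coefficient has absolute value at least $1/D$. By Lemma \ref{minkowski} and \eqref{eq:sandwich}, its absolute value is at most $2\lambda2^{-a_j}$. Therefore $a_j-a_i\le\log_2(2D)$. This leaves $O((1+\log D)^{n-1})$ possibilities for the differences within $B$.

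Now let $j\notin B$. We claim that
\begin{equation}\label{eq:pinned}
\tfrac12\le|u_j|_1\le n.
\end{equation}
The upper bound follows from \eqref{eq:sandwich}. If $|u_j|_1<\frac12$, then $u_j$ and $2u_j$ lie in the interior of $K(u)$, so the $j$-th entry is inactive at every vertex of the cell. If $j=\pi(r)$ with $r\ge2$, then the labels at $a^{r-1}$ and $a^r$ agree. If $j=\pi(1)$, then after deleting the $j$-th entry we have $v[a^m]=2v[a^1]$, and the first and last labels agree. Both cases are excluded, and the claim follows.

Fix $b\in B$. Once the differences within $B$ are given, $|u_j|_1$ is a fixed positive multiple of $2^{a_b-a_j}$. By \eqref{eq:pinned} there are then at most $2+\log_2n$ possibilities for $a_j-a_b$.
\end{proof}

Since $\Delta=2^nn!$ for $F=\Q$, this proves the first assertion of Theorem \ref{sharp}. For $k=0$, the labels of a surviving cell form a basis and so are distinct. By Lemma \ref{finite} and Theorem \ref{presentation}, each small modular symbol is a signed sum of boundedly many unimodular ones. This gives the second assertion.

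\section{Long modular symbols}\label{sec:lower}

It remains to prove the lower bound in Theorem \ref{sharp}. Throughout this section $F=\Q$, we identify a basis with the matrix of which it forms the columns, and $[v]$ is the class of a basis $v$ in $\St$.

We use a family of linear forms on $\St$. They are a version of the cone cocycle of Hill \cite{Hill}, and can be viewed as intersection numbers of the kind used in \cite{ANP}. Let $x,y\in\R^n$ lie in no rational hyperplane and satisfy $\langle x,y\rangle>0$. For a basis $v$ of $\Q^n$ put $v_i'=v_i/\langle y,v_i\rangle$ and
$$\phi_{x,y}(v)=\begin{cases}\sgn\det(v_1',\dots,v_n')&\text{if $x$ is a positive combination of the $v_i'$,}\\0&\text{otherwise.}\end{cases}$$
This is the degree with which the simplex with vertices $v_i'$ covers the point $x/\langle x,y\rangle$ in the hyperplane $\langle y,\cdot\rangle=1$. Simplices coming from tuples which do not span miss this point. An affine map from the boundary of an $n$-simplex to the hyperplane has degree zero. Hence $\phi_{x,y}$ vanishes on $\partial C_1$ and defines a linear form on $\St$.

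Let $\mathfrak a$ be the space of real diagonal matrices of trace zero, with diagonal entries $a_1,\dots,a_n$. For a basis $v$ and $a\in\mathfrak a$ set $h_a=|\det v|^{-1/n}\,v\exp(a)$. For $\epsilon>0$, let $\Omega_\epsilon(v)$ be the set of $a\in\mathfrak a$ such that all non-zero vectors of the lattice $h_a^{-1}\Z^n$ have euclidean length at least $\epsilon$.

\begin{proposition}\label{volume}
If $[v]$ is a signed sum of $r$ unimodular symbols, then $\vol\Omega_\epsilon(v)\le Cr$, where $C$ depends only on $n$ and $\epsilon$.
\end{proposition}

\begin{proof}
In this proof, implied constants may depend on $\epsilon$. Let $\xi,\eta$ be independent and uniformly distributed in $[1,2]^n$. For $a\in\mathfrak a$ put $x=h_a\xi$ and $y=(h_a^{-1})^{\mathsf T}\eta$. Then $0<\langle x,y\rangle=\langle\xi,\eta\rangle\le4n$. Almost surely $\phi_{x,y}$ is defined, and $\phi_{x,y}(v)=\pm1$. So it is non-zero on one of the $r$ given symbols. It is therefore enough to show that for every basis $b$ of $\Z^n$
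\begin{equation}\label{eq:integral}
\int_{\Omega_\epsilon(v)}\operatorname{Prob}\bigl(\phi_{x,y}(b)\ne0\bigr)\,da\le C.
\end{equation}

Let $M=h_a^{-1}b$, let $M_i$ be the columns of $M$ and $M_i^*$ the rows of $M^{-1}$, and set
$$T(a)=\max_i|M_i|\,|M_i^*|\ge1.$$
The coefficient of $x$ at $b_i'$ is $\langle M_i^*,\xi\rangle\langle M_i,\eta\rangle$, and these $n$ numbers add up to $\langle\xi,\eta\rangle$. If $\phi_{x,y}(b)\ne0$, they are all positive, so each is at most $4n$. For an index $i$ realizing $T(a)$, one of $|\langle M_i^*,\xi\rangle|/|M_i^*|$ and $|\langle M_i,\eta\rangle|/|M_i|$ is then at most $(4n/T(a))^{1/2}$. Hence the integrand in \eqref{eq:integral} is $O(T(a)^{-1/2})$.

The $M_i^*$ are non-zero vectors of the lattice dual to $h_a^{-1}\Z^n$. For $a\in\Omega_\epsilon(v)$, their lengths are bounded below in terms of $n$ and $\epsilon$ by Mahler's compactness theorem. Thus the columns of $M$, and so also its rows, have length at most $C_1T(a)$ for some $C_1=C_1(n,\epsilon)\ge1$. The $j$-th row of $M$ has length $\exp(-a_j)\ell_j$, where $\ell_j$ is the length of the $j$-th row of $h_0^{-1}b$. By Hadamard's inequality, $\prod\ell_j\ge1$. The set of $a\in\Omega_\epsilon(v)$ with $T(a)\le\tau$ is therefore contained in
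$$\{a\in\mathfrak a\mid a_j\ge\log\ell_j-\log(C_1\tau)\ \text{for all }j\},$$
a simplex of volume $O((1+\log\tau)^{n-1})$. Splitting \eqref{eq:integral} according to $2^s\le T(a)<2^{s+1}$, we bound it by a constant times the convergent series $\sum_{s\ge0}2^{-s/2}(1+s)^{n-1}$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{sharp}]
Embed the ring of integers of a totally real field of degree $n$ in $\R^n$ and rescale it to a lattice $g\Z^n$ with $|\det g|=1$. The product of the coordinates of a non-zero vector of $g\Z^n$ is bounded away from zero. So there is $\epsilon>0$ such that, for all $a\in\mathfrak a$, the non-zero vectors of $\exp(-a)g\Z^n$ have length at least $2\epsilon$.

For a large integer $q$, let $v$ be obtained by rounding the entries of $qg^{-1}$ to integers. Then $v=qg^{-1}(\Id+E)$ with $E=O(1/q)$, and $D=|\det v|$ is asymptotic to $q^n$. We have
$$h_a^{-1}=\frac{D^{1/n}}q\,\Bigl(\exp(-a)(\Id+E)^{-1}\exp(a)\Bigr)\exp(-a)\,g.$$
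If $|a_j|\le\frac13\log q$ for all $j$, the factor in large parentheses is $\Id+O(q^{-1/3})$. For large $q$, all such $a$ therefore belong to $\Omega_\epsilon(v)$, and $\vol\Omega_\epsilon(v)$ is at least a positive constant times $(\log D)^{n-1}$. Proposition \ref{volume} now gives the lower bound.
\end{proof}

\end{document}
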